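# A Coarse-Graining Algorithm for Queueing Network Equilibrium Distributions with Polylogarithmic Cost and Computable Error Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic algorithm for the equilibrium distribution of a generalized Jackson network with phase-type interarrival and service times. For a network with $d$ stations and largest traffic intensity $\rho<1$, it computes joint queue-length probabilities and moments, with guaranteed error $\epsilon$, in $O\big(\log^{9d+4}\frac{1}{\epsilon(1-\rho)}\big)$ arithmetic operations. The implied constant depends on $d$ and on bounds for the model primitives, but not on the loads. By comparison, a truncation can require on the order of $(1-\rho)^{-d}$ states. The algorithm observes the chain on successively coarser grids, on each of which the dynamics obey a linear recursion with geometrically decaying memory. The decay follows from a total variation smoothing bound that holds at every load. We also obtain exact equilibrium samples in expected time polylogarithmic in $1/(1-\rho)$.

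**AMS subject classifications.** 60J22, 60J27, 60K25, 65C40, 68Q25, 90B22

## 1. Introduction

Let $X=(X(t):t\ge0)$ be a positive recurrent Markov jump process on a countably infinite state space $S$, with equilibrium distribution $\pi$. Suppose that we want an expectation $\pi r=\sum_\sigma\pi(\sigma)r(\sigma)$, together with a guarantee on the error. The standard approach replaces $S$ by a finite set $A$ and solves linear equations indexed by $A$. For queueing networks, the difficulty is the size of $A$. Even in a Jackson network with traffic intensities $\rho_1,\dots,\rho_d$, no state has probability above $\prod_i(1-\rho_i)$. A set carrying half of the mass therefore has at least $\frac12\prod_i(1-\rho_i)^{-1}$ states.

The theory of truncation goes back to Seneta (1967) and is surveyed by Kuntz et al. (2021). Infanger and Glynn (2022), whose paper is our starting point, derive convergent and computable error bounds from a Lyapunov function, and Glynn and Zheng (2025) give a related regenerative bound. The resulting linear systems can be solved in nearly linear time, up to logarithms of their condition numbers (Cohen et al., 2018). No method that lists the states of $A$, however, can take fewer than $|A|$ steps.

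When only one coordinate is unbounded, this barrier is removed by the doubling algorithms of Latouche and Ramaswami (1993) and Bini and Meini (1996); see Stewart et al. (2015) for polynomial-time guarantees in that setting. For two coordinates there are boundary value methods (Fayolle et al., 1999) and quasi-Toeplitz methods (Bini et al., 2018). For larger networks without product form, one usually turns to decomposition (Whitt, 1983) or to Brownian approximation (Reiman, 1984; Dai and Harrison, 1992; Gamarnik and Zeevi, 2006). Their error cannot be made arbitrarily small for a given network. Simulation needs runs whose length grows polynomially in $1/(1-\rho)$ and $1/\epsilon$ (Whitt, 1989), although its bias can be removed (Blanchet and Chen, 2019). Tensor methods (Kressner and Macedo, 2014) compress the state space, but we know of no guarantee for them that is uniform in the load.

In this paper we remove the barrier in every fixed dimension. For generalized Jackson networks with phase-type primitives, we compute equilibrium probabilities and moments in time polylogarithmic in both $1/\epsilon$ and $1/(1-\rho)$, where $\rho=\max_i\rho_i$. No relation among the loads is assumed, so the stations may operate on widely different scales. To our knowledge, no earlier algorithm for this class has a proven cost that is subpolynomial in $1/(1-\rho)$.

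Several ingredients have earlier sources. Recursions with memory for projected dynamics are due to Zwanzig (1960) and Mori (1965). Recovering the memory kernel from short-time data is the transfer tensor method of Cerrillo and Cao (2014); see also Aristoff et al. (2023). Bebendorf and Hackbusch (2003) iterate a crude coarse approximation to obtain exponential accuracy for elliptic equations. Our smoothing bound combines the commuting condition of perturbation analysis (Glasserman, 1991) with the semigroup proof of the reverse Poincaré inequality (Bakry et al., 2014).

The main contributions are the following:

1. An algorithm that repeatedly coarse-grains a lattice chain, with a proof that the memory decays geometrically at every scale (Section 2);
2. A computable bound on its error, and a bound on its cost (Section 3);
3. A total variation smoothing bound for generalized Jackson networks that is uniform in the loads (Section 4);
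4. Bounds on the displacement of the queues that hold for all stable loads (Section 5);
5. The polylogarithmic complexity theorem, with consequences for moments and exact sampling (Section 6).

Section 7 discusses the assumptions and the limits of the result.

## 2. A Description of the Coarse-Grained Approximation

We begin with a general class of chains. Let $S=\mathbb Z_+^d\times\Phi$, where $\Phi$ is a finite set of phases, and write $X(t)=(Z(t),\phi(t))$. We suppose that $X$ is *face-homogeneous*: the rate of a jump from $(x,\phi)$ to $(x+v,\phi')$ vanishes for all but finitely many $v$, and depends on $x$ only through the set $\{i:x_i=0\}$. Let $(P_t)$ be the transition semigroup.

We write $\|\cdot\|$ for the supremum norm of a function and for the induced norm of a matrix. For vectors, $|x|$ and $|x|_\infty$ are the $\ell^1$ and $\ell^\infty$ norms, $\mathbf 1=(1,\dots,1)$, and $z^x=\prod_i z_i^{x_i}$. Inequalities, minima and integer parts are taken coordinatewise. We consider rewards of the form
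$$r(x,\phi)=z^{x-b}\,I(x\ge b),\qquad b\in\mathbb Z_+^d,\quad z\in(0,1]^d. \tag{2.1}$$
The choice $z=\mathbf 1$ gives joint tail probabilities, and $b=0$ gives the generating function.

Given a probability $\alpha$ on $\Phi$, put $\bar f(x)=\sum_\phi\alpha(\phi)f(x,\phi)$. Our first assumption says that by time $t$ the chain has largely forgotten initial differences much smaller than $\sqrt t$.

**Assumption 1.** There are a known probability $\alpha$ and a known integer $c_0\geq1$ such that
$$\big|P_tf(y,\phi)-\overline{P_tf}(x)\big|\le \frac{c_0(1+|y-x|)}{\sqrt t}\,\|f\|$$
for all bounded $f$, all $t>0$, all $y\ge x$ and all $\phi$.

At *level* $\ell\ge0$ we use the mesh $h=2^\ell$ and the time step $s=(2c_0dh)^2$. The *cell* $a\in\mathbb Z_+^d$ consists of the states $(x,\phi)$ with $\lfloor x/h\rfloor=a$. Define
$$(\mathcal Af)(a)=\bar f(ha),\qquad (\mathcal Bu)(x,\phi)=u(\lfloor x/h\rfloor),\qquad \mathcal E=(I-\mathcal{BA})P_s .$$
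Then $\mathcal{AB}=I$. Since $1+|x-ha|\le dh$ on cell $a$, Assumption 1 gives $\|\mathcal E\|\le1/2$. Put
$$U_j=\mathcal AP_{js}\mathcal B,\qquad u_j=\mathcal AP_{js}r,\qquad K_j=\mathcal AP_s\mathcal E^{j-1}\mathcal B .$$
Thus $U_j(a,a')$ is the probability of being in cell $a'$ at time $js$, starting from the corner $ha$ with phase distribution $\alpha$. The symbol $v_j$ will stand for either $U_j$ or $u_j$. In both cases $\|v_j\|\le1$.

**Theorem 2.1.** *For $j\ge1$ we have $\|K_j\|\le2^{1-j}$ and*
$$U_j=\sum_{i=1}^jK_iU_{j-i}. \tag{2.2}$$
*For $j>k\ge1$,*
$$\Big\|v_j-\sum_{i=1}^kK_iv_{j-i}\Big\|\le2^{-k}. \tag{2.3}$$

*Proof.* The first claim follows from $\|\mathcal E\|\le1/2$. For $m\ge1$ we have $P_s^m=\mathcal{BA}P_s^m+\mathcal EP_s^{m-1}$. Induction on $k$ therefore gives, for $j>k\ge0$,
$$P_s^j=\sum_{i=1}^kP_s\mathcal E^{i-1}\mathcal{BA}P_s^{j-i}+P_s\mathcal E^kP_s^{j-k-1}.$$
Multiplying by $\mathcal A$ on the left and by $\mathcal B$ or $r$ on the right yields (2.3). Taking $k=j-1$ and using $\mathcal B$ yields (2.2). ∎

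So the first $k$ terms at one level determine the later terms to exponential accuracy. Given approximations $\hat U_j,\hat u_j$ for $1\le j\le k$, we form
$$\hat K_j=\hat U_j-\sum_{i=1}^{j-1}\hat K_i\hat U_{j-i}\qquad(1\le j\le k), \tag{2.4}$$
$$\hat v_j=\sum_{i=1}^k\hat K_i\hat v_{j-i}\qquad(k<j\le4k). \tag{2.5}$$
The next level has mesh $2h$ and time step $4s$. Its first $k$ terms, marked by primes, are given exactly by
$$U'_j(a,a')=\sum_{c:\lfloor c/2\rfloor=a'}U_{4j}(2a,c),\qquad u'_j(a)=u_{4j}(2a). \tag{2.6}$$

It remains to store these infinite arrays. Fix the memory $k$ and a final level $n\ge1$, and put $\eta=2^{-k}$.

**Assumption 2.** There are a known integer $M\ge1$ and known sets $L_0\subseteq\dots\subseteq L_n\subseteq\{1,\dots,d\}$ with the following property. Let $G_\ell=\{a\in\mathbb Z_+^d:a_i=0\text{ for }i\in L_\ell\}$. If $\ell\le n$ and $Z(0)=ha$ with $a\in G_\ell$, then with probability at least $1-\eta$,
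$$|Z(t)-Z(0)|_\infty<Mh\quad\text{and}\quad Z_i(t)<h\ \ (i\in L_\ell)\qquad\text{for all }t\le ks. \tag{2.7}$$

The coordinates in $L_\ell$ are those that are too small to be seen at level $\ell$. Let $\|\cdot\|_\ell$ denote the norm taken over the rows in $G_\ell$ only.

We define a compression $\mathcal C$ at level $\ell$. Let $\beta=\lfloor b/h\rfloor$, and for $a\in G_\ell$ put $a^*=\min(a,M\mathbf 1)$ and $a^\circ=\min(a,\beta+(M+1)\mathbf 1)$. For a matrix $U$ and a vector $u$, set
$$(\mathcal CU)(a,a')=\begin{cases}U(a^*,\,a^*+a'-a),&a'\in G_\ell,\ |a'-a|_\infty\le M,\\0,&\text{otherwise,}\end{cases}$$
$$(\mathcal Cu)(a)=\begin{cases}z^{h(a-a^\circ)}u(a^\circ),&a\ge\beta-M\mathbf 1,\\0,&\text{otherwise.}\end{cases}$$
The map $\mathcal C$ is linear, reads only $O(M^{2d})$ entries, and does not increase $\|\cdot\|_\ell$.

**Proposition 2.2.** *For $1\le j\le k$, $\|\mathcal Cv_j-v_j\|_\ell\le2\eta$.*

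*Proof.* Start one copy of $X$ at $ha^*$ and another at $ha$, with the same phase. On the event (2.7) for the first copy, every coordinate with $a_i>a_i^*$ stays positive. By face-homogeneity, the copies can be coupled so that on this event they remain translates of each other up to time $ks$. Row $a$ of $U_j$ and row $a$ of $\mathcal CU_j$ then dominate a common measure of mass at least $1-\eta$. Each has mass at most one, so they differ by at most $2\eta$.

Now consider $u_j$. If $a_i<\beta_i-M$ for some $i$, then (2.7) forces $Z_i(js)<b_i$, so $u_j(a)\le\eta$. Otherwise, couple copies started at $ha^\circ$ and $ha$. On the event (2.7) for the first copy, every coordinate with $a_i>a_i^\circ$ stays above $b_i$. The copies then remain translates, and their rewards differ by the factor $z^{h(a-a^\circ)}$. Since $0\le r\le1$, the error is at most $\eta$. ∎

*The algorithm.*

1. At level $0$, use uniformization to compute the entries of $U_j$ and $u_j$ $(1\le j\le k)$ that $\mathcal C$ reads, with error at most $\eta$ in each row. Apply $\mathcal C$.
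2. For $\ell=0,\dots,n-1$, apply (2.4) and (2.5) to the arrays indexed by $G_\ell$. Aggregate as in (2.6), and apply the compression of level $\ell+1$.
3. Return the value $\tilde\pi(r)=\hat u_1(0)$ at level $n$.

After each compression we round entries toward zero, with an error of at most $\eta$ in each row.

## 3. Computable Error Bounds and the Cost of the Algorithm

An error made at one level is passed on to all later levels. The next result shows that each level amplifies it by only a polynomial in $k$.

**Proposition 3.1.** *Suppose that $\hat U_j,\hat u_j$ are indexed by $\mathbb Z_+^d$, and that both sequences satisfy $\|\hat v_j-v_j\|\le\Delta$ for $1\le j\le k$, where $2^{-k}\le\Delta\le1/(120k^2)$. Then (2.4) and (2.5) give $\|\hat v_j-v_j\|\le120k^2\Delta$ for $1\le j\le4k$.*

*Proof.* Consider the formal power series $U=I+\sum_{j\ge1}U_jw^j$ and $K=\sum_{j\ge1}K_jw^j$, and define $\hat U,\hat K$ likewise. By (2.2), $I-K=U^{-1}$. By (2.4), $I-\hat K=\hat U^{-1}$ modulo $w^{k+1}$. Hence
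$$\hat K-K=(I-\hat K)(\hat U-U)(I-K)\pmod{w^{k+1}}.$$
The sum of the norms of the coefficients of degree at most $k$ is submultiplicative, and it is at most $3$ for $I-K$. So $D=\sum_{j\le k}\|\hat K_j-K_j\|$ satisfies $D\le3k\Delta(3+D)$. Since $3k\Delta\le1/2$, we obtain $D\le18k\Delta$.

Put $e_j=\hat v_j-v_j$ and $g_j=e_j-\sum_{i<j}K_ie_{j-i}$ for $j\ge1$. As power series, $g=(I-K)e$, so $e=Ug$. Since $\|U_i\|\le1$, it follows that
$$\|e_j\|\le\sum_{i\le j}\|g_i\|.$$
For $j\le k$ we have $\|g_j\|\le3\Delta$. For $j>k$, (2.5) gives
$$g_j=\sum_{i\le k}(\hat K_i-K_i)\hat v_{j-i}-\Big(v_j-\sum_{i\le k}K_iv_{j-i}\Big)-\sum_{k<i<j}K_ie_{j-i}.$$
If $\|e_i\|\le1$ for all $i<j$, then Theorem 2.1 shows that $\|g_j\|\le2D+3\cdot2^{-k}\le39k\Delta$. By induction on $j\le4k$,
$$\|e_j\|\le3k\Delta+3k\cdot39k\Delta\le120k^2\Delta\le1.\qquad∎$$

**Theorem 3.2.** *Let Assumptions 1 and 2 hold, and let $\pi$ be an equilibrium distribution with $\mathbb E_\pi|Z|\le m$. If $(125k^2)^{n+1}\le2^k$, then*
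$$|\tilde\pi(r)-\pi r|\le(1+m)2^{-n-1}+(125k^2)^{n+1}2^{-k}. \tag{3.1}$$
*The algorithm uses $O(nk^2(kM)^{3d})$ arithmetic operations. The implied constant depends only on $d$, $c_0$, $|\Phi|$, the largest jump and the largest jump rate.*

*Proof.* We claim that the compressed data at level $\ell$ satisfy
$$\|\hat v_j-v_j\|_\ell\le\Delta_\ell:=(125k^2)^{\ell+1}\eta\qquad(1\le j\le k).$$
At level $0$ the error is at most $4\eta$, by Proposition 2.2. Suppose that the claim holds at a level $\ell<n$.

Complete the arrays $\hat v_j$ by giving them their exact values on the rows outside $G_\ell$. The rows of $\hat U_j$ in $G_\ell$ are supported on $G_\ell$. The completion therefore does not affect the rows in $G_\ell$ of anything computed in (2.4) or (2.5). Proposition 3.1 bounds the errors in those rows by $120k^2\Delta_\ell$.

If $a\in G_{\ell+1}$ then $2a\in G_\ell$, so the same bound holds after (2.6). Compression and rounding add at most $3\eta$. The total is at most $\Delta_{\ell+1}$, which proves the claim.

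At level $n$ we have $\pi r=\pi P_sr$ and $u_1(0)=\overline{P_sr}(0)$. Assumption 1 gives
$$|\pi r-u_1(0)|\le c_0(1+m)/\sqrt s\le(1+m)2^{-n-1},$$
and (3.1) follows.

For the cost, note that the compression at level $\ell+1$ needs only level-$\ell$ rows within distance $4M$ of $0$ or of $\beta$, in the norm $|\cdot|_\infty$. Every output of (2.4) and (2.5) is a signed sum of products of at most $4k$ input arrays. Each input matrix vanishes when $|a-a'|_\infty>M$. The needed rows are therefore unchanged if all arrays are restricted to indices within distance $(4k+4)M$ of $0$ or $\beta$.

Each level thus takes $O(k^2)$ products of matrices of order $O((kM)^d)$. At level $0$, uniformization needs $O(k)$ steps from each of $O(M^d)$ corners, which costs less. ∎

**Remark 3.3.** Suppose that the data are rational. The rounding leaves $O(k+\log M)$ bits in each entry. Within a level we evaluate polynomials of degree at most $4k$ in these entries, and this can be done exactly. The required powers of $z$ are obtained to the same precision by repeated squaring with rounding. Every number used therefore has length polynomial in $k$, $\log M$ and the length of the input.

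## 4. A Smoothing Bound for Generalized Jackson Networks

A network has $d$ single-server stations with unlimited waiting room, and finitely many external sources. The vector $Z(t)$ lists the numbers of customers at the stations.

Each station and each source $j$ has a phase-type *clock*, with initial phase distribution $\alpha_j$ and mean $1/\mu_j$. The clock of a source always runs. The clock of station $i$ runs only while $Z_i>0$, and otherwise keeps its phase. When clock $j$ rings, an independent copy of a random vector $\zeta_j$ is added to $Z$, and a new phase is drawn independently from $\alpha_j$.

For station $i$, the vector $\zeta_i$ equals $e_j-e_i$ with probability $p_{ij}$, and $-e_i$ with the remaining probability. Here $e_i$ is the $i$'th unit vector. For a source, $\zeta_j$ takes values in $\mathbb Z_+^d$, so batch and simultaneous arrivals are allowed. The network is open: every station can be reached by an external arrival, and from every station a customer can eventually leave. With $\phi(t)$ the vector of all phases, $X$ is face-homogeneous.

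We fix an integer $\kappa$ that bounds each of the following:

- the number of sources, and the number of phases of each clock;
- the total rate out of each phase, and the expected time to ring from each phase;
- $|\zeta_j|$, and the reciprocal of the probability of each possible value of $\zeta_j$.

From now on, $C$ and $c$ denote positive constants that depend only on $d$ and $\kappa$. They may change from line to line, and they can be computed by following the proofs.

Let $R=I-p^T$. A customer leaves within $d$ services with probability at least $\kappa^{-d}$. Hence $R^{-1}=\sum_{m\ge0}(p^T)^m$ satisfies $R^{-1}\mathbf 1\le\varrho\mathbf 1$, where $\varrho=d^2\kappa^d$. The arrival rates and traffic intensities are
$$\lambda=R^{-1}\sum_{j\text{ a source}}\mu_j\mathbb E\zeta_j,\qquad\rho_i=\lambda_i/\mu_i .$$
The bound $\kappa$ does not restrict how close the $\rho_i$ may be to one.

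Write the generator as $Q=\sum_jQ_j$, where
$$Q_jg(\sigma)=\sum_{\sigma'}q_j(\sigma,\sigma')\big(g(\sigma')-g(\sigma)\big)$$
collects the transitions of clock $j$. Let $\mathcal J(\sigma)$ be the set of clocks running in state $\sigma$, so that $Q_jg(\sigma)=0$ for $j\notin\mathcal J(\sigma)$. Let $\Lambda\le C$ bound the total rate.

A transition of one clock neither stops another clock nor changes its phase, and the jumps of $Z$ add. Consequently,
$$Q_iQ_jg(\sigma)=Q_jQ_ig(\sigma)\qquad\text{for }i,j\in\mathcal J(\sigma). \tag{4.1}$$

**Proposition 4.1.** *For every clock $j$, every bounded $f$ and every $t>0$, we have $\|Q_jP_tf\|\le\sqrt{\Lambda/t}\,\|f\|$.*

*Proof.* We enlarge the state to a pair $(\sigma,J)$, where $J\subseteq\mathcal J(\sigma)$ is a set of marked clocks. The first component moves as $X$ does. When clock $i$ causes a transition $\sigma\to\sigma'$, a clock that stops loses its mark. The clocks that start are marked if and only if $i$ was marked before the transition. Call the new set $J'$, and let $\tilde Q$ be the generator of the enlarged chain. Define
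$$\mathcal Dg(\sigma,J)=\sum_{j\in J}Q_jg(\sigma).$$
We claim that $\tilde Q\mathcal D=\mathcal DQ$.

Fix $(\sigma,J)$, write $\mathcal J=\mathcal J(\sigma)$, and put $F(\sigma')=\sum_{l\notin\mathcal J}Q_lg(\sigma')$. After a transition of clock $i$,
$$Qg(\sigma')=\sum_{l\in\mathcal J}Q_lg(\sigma')+F(\sigma'),\qquad\mathcal Dg(\sigma',J')=\sum_{j\in J}Q_jg(\sigma')+I(i\in J)F(\sigma').$$
Since $F(\sigma)=0$, it follows that
$$\mathcal DQg(\sigma,J)=\sum_{j\in J}\sum_{i\in\mathcal J}Q_jQ_ig(\sigma)+\sum_{j\in J}\sum_{\sigma'}q_j(\sigma,\sigma')F(\sigma'),$$
$$\tilde Q\mathcal Dg(\sigma,J)=\sum_{i\in\mathcal J}\sum_{j\in J}Q_iQ_jg(\sigma)+\sum_{i\in J}\sum_{\sigma'}q_i(\sigma,\sigma')F(\sigma').$$
These agree by (4.1). All the operators are bounded, so $e^{u\tilde Q}\mathcal D=\mathcal DP_u$ for $u\ge0$.

Let $\Gamma g(\sigma)=\sum_{i,\sigma'}q_i(\sigma,\sigma')(g(\sigma')-g(\sigma))^2$. By the Cauchy–Schwarz inequality, $\mathcal Dg(\sigma,J)^2\le\Lambda\,\Gamma g(\sigma)$ for every $J$. For $j\in\mathcal J(\sigma)$ and $0\le u\le t$, Jensen's inequality then gives
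$$\big(Q_jP_tf(\sigma)\big)^2=\big(e^{u\tilde Q}\mathcal DP_{t-u}f(\sigma,\{j\})\big)^2\le\Lambda\,P_u\Gamma(P_{t-u}f)(\sigma).$$
Since $\Gamma g=Q(g^2)-2gQg$, we have $P_u\Gamma(P_{t-u}f)=\frac{d}{du}P_u\big((P_{t-u}f)^2\big)$. Integrating over $u\in[0,t]$, we conclude that
$$t\,(Q_jP_tf)^2\le\Lambda\big(P_t(f^2)-(P_tf)^2\big)\le\Lambda\|f\|^2.\qquad∎$$

Proposition 4.1 controls averages of increments of $P_tf$. The renewal structure of the clocks turns this into control of individual increments.

**Theorem 4.2.** *Assumption 1 holds with $\alpha=\bigotimes_j\alpha_j$ and $c_0\le C$.*

*Proof.* Let $g=P_tf$ and $\omega=\max_j\|Q_jg\|$. To *operate* a running clock means to run it alone until it rings. By Dynkin's formula, one operation changes the conditional expectation of $g$ by at most $\kappa\omega$.

Fix $y\ge x$ and start from $(y,\phi)$. Call the customers in excess of $x$ the *surplus*. To *clear* the surplus, repeatedly operate the first station that holds a surplus customer, until none is left. The queue-length vector never falls below $x$. Each surplus customer is routed according to $p$ until it leaves, so the expected number of operations is at most $C$ times the surplus.

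First clear the initial surplus. Then perform rounds, each of which operates every source once and clears the surplus. Stop after the first round by which every clock has rung. In each round, a given station is operated with probability at least $\kappa^{-d}$, whatever has happened before. The expected total number of operations is therefore at most $C(1+|y-x|)$.

At the end the queue-length vector is $x$. The order of the operations depends only on the vectors $\zeta_j$ that were drawn, and each clock holds the phase drawn at its last ring. Hence the final phase has distribution $\alpha$. Optional stopping gives
$$|g(y,\phi)-\bar g(x)|\le C\omega(1+|y-x|),$$
and Proposition 4.1 completes the proof. ∎

## 5. Displacement Bounds at Arbitrary Loads

We now suppose that $\rho=\max_i\rho_i<1$, and put $N=1/(1-\rho)$. The spare capacities $\delta_i=\mu_i-\lambda_i$ then lie in $[1/(\kappa N),\kappa]$. Let $Y_i(t)$ be $\mu_i$ times the idle time of station $i$ in $[0,t]$, and define $W$ by
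$$Z(t)=Z(0)+W(t)-R\delta t+RY(t). \tag{5.1}$$

We first bound the fluctuations of $W$. Let $\tau_j(\phi)$ be the expected time for clock $j$ to ring from its current phase, and let $\theta_j(\phi)$ be the rate at which it rings in that phase. While the clock runs,
$$Q_j\tau_j=-1+\theta_j/\mu_j,\qquad Q_jx=\theta_j\mathbb E\zeta_j .$$
With $\psi=\sum_j\mu_j\tau_j\mathbb E\zeta_j$, it follows that $Q(x-\psi)$ is the sum of $\mu_j\mathbb E\zeta_j$ over the running clocks. Since $\mathbb E\zeta_i=-Re_i$ for a station, the time integral of this sum is $-R\delta t+RY(t)$.

Thus $W$ differs by at most $C$ from a martingale whose jump sizes and jump rate are at most $C$. The exponential supermartingale inequality gives a constant $C_1\ge\kappa$ such that
$$\mathbb P\Big(\sup_{t\ge u}\big[\pm(W_i(t)-W_i(u))-C_1\theta(t-u)\big]>y\Big)\le Ce^{-\theta y} \tag{5.2}$$
for $0<\theta\le1$, $u\ge0$, all real $y$, either sign and any initial state.

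For $0<\gamma\le\kappa$, put
$$H_\gamma(t)=\max_i\sup_{0\le u\le t}\big[W_i(t)-W_i(u)-\gamma(t-u)\big].$$
Suppose that $u\in[j,j+1]$ for an integer $j$, and that $u\le t'\in[t,t+1]$. Then $W_i(t')-W_i(u)-\gamma(t'-u)$ is at most
$$\big[W_i(t')-W_i(j)-\tfrac\gamma2(t'-j)\big]+\big[W_i(j)-W_i(u)-\tfrac\gamma2(u-j)\big]+\gamma-\tfrac\gamma2(t-j-1)^+ .$$
If this exceeds $y$, one of the brackets exceeds $(y-\gamma)/2+\gamma(t-j-1)^+/4$. Apply (5.2) with $\theta=\gamma/(2C_1)$ and sum over $i$ and $0\le j\le t+1$. This yields, uniformly in $t$,
$$\mathbb P\Big(\sup_{t\le t'\le t+1}H_\gamma(t')>y\Big)\le C\gamma^{-2}e^{-c\gamma y}. \tag{5.3}$$

We pass from $W$ to $Z$ by the minimality property of the reflection map (Harrison and Reiman, 1981; Reiman, 1984), whose proof we include. Let $w$ be a bounded path on $[0,T]$. Call a path $y$ *feasible* for $w$ if it is non-negative and non-decreasing and $w+Ry\ge0$. Call it *tight* if, in addition, it is Lipschitz, $y(0)=0$, and $\dot y_i=0$ almost everywhere on the set where $(w+Ry)_i>0$. In (5.1), $Y$ is tight for $Z(0)+W(t)-R\delta t$.

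**Proposition 5.1.** *If $y$ is tight and $\bar y$ is feasible for $w$, then $y\le\bar y$. The same holds with $R$ replaced by any principal submatrix.*

*Proof.* Let $D_i=\sup_{t\le T}(y_i(t)-\bar y_i(t))^+$. If $y_i(t)>0$, there are times $u\le t$ with $(w+Ry)_i(u)=0$ and $y_i(u)$ arbitrarily close to $y_i(t)$. At such a time $(R(y-\bar y))_i(u)\le0$, so
$$y_i(u)-\bar y_i(t)\le y_i(u)-\bar y_i(u)\le\sum_jp_{ji}D_j .$$
Hence $D\le p^TD$. Since $p$ has spectral radius less than one, $D=0$. ∎

Call a set $L$ of stations *separated* if $\delta_j\le\delta_i/(2\varrho d)$ for all $i\in L$ and $j\notin L$. The empty set and the full set are separated. Every separated set is an upper level set of $\delta$, so the separated sets are nested. The next proof adapts the domination argument of Blanchet and Chen (2015) to a subnetwork.

**Proposition 5.2.** *Let $L$ be non-empty and separated, and let $0<\gamma\le\min_{i\in L}\delta_i/(2\varrho)$. If $Z_i(0)=0$ for $i\in L$, then $Z_i(t)\le\varrho H_\gamma(t)$ for all $i\in L$ and $t\ge0$.*

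*Proof.* We have $I\le R_{LL}^{-1}\le(R^{-1})_{LL}$ entrywise. The rows of (5.1) in $L$ read
$$Z_L(t)=W'(t)-R_{LL}\delta't+R_{LL}Y_L(t),$$
where $W'=W_L+R_{LL^c}Y_{L^c}$ and $\delta'=\delta_L+R_{LL}^{-1}R_{LL^c}\delta_{L^c}$. Separation gives
$$\delta'\ge\tfrac12\big(\min_{i\in L}\delta_i\big)\mathbf 1\ge\gamma R_{LL}^{-1}\mathbf 1 .$$

Put $\Xi_i(t)=\sup_{u\le t}(\gamma u-W_i'(u))$ and $\bar Y(t)=(\delta'-\gamma R_{LL}^{-1}\mathbf 1)t+R_{LL}^{-1}\Xi(t)$. The path $\bar Y$ is non-negative and non-decreasing. Substituting it for $Y_L$ produces the path $\bar Z$ with
$$\bar Z_i(t)=\sup_{u\le t}\big[W'_i(t)-W'_i(u)-\gamma(t-u)\big]\ge0 .$$
Thus $\bar Y$ is feasible. Because $R_{LL^c}Y_{L^c}$ is non-increasing, $\bar Z_i\le H_\gamma$. Proposition 5.1 gives $Y_L\le\bar Y$, and therefore
$$Z_L\le R_{LL}^{-1}Z_L\le R_{LL}^{-1}\bar Z\le\varrho H_\gamma\mathbf 1.\qquad∎$$

Take $L$ to be the full set, $\gamma=1/(2\varrho\kappa N)$ and $Z(0)=0$. By (5.3), the laws of $X(t)$ form a tight family, so an equilibrium distribution $\pi$ exists. By Theorem 4.2 and dominated convergence, the law of $X(t)$ started from $Z(0)=0$ with phase distribution $\alpha$ converges to any such $\pi$. Hence $\pi$ is unique, and
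$$\mathbb P_\pi(|Z|_\infty>y)\le CN^2e^{-cy/N}. \tag{5.4}$$

**Theorem 5.3.** *If $n\le k$, then Assumption 2 holds with $M\le Ck^2$.*

*Proof.* Fix a level $\ell\le n$, and put $T=ks\le Ckh^2$. Let $\gamma=Bk/h$, where $B\ge1$ is a constant to be chosen. Let $L=L_\ell$ be the largest separated set on which $\delta_i\ge2\varrho\gamma$. These sets increase with $\ell$. Suppose that $Z(0)=x$, with $x_i=0$ for $i\in L$.

*The stations in $L$.* If $L$ is non-empty, then $\gamma\le\kappa$. We use Proposition 5.2, the bound (5.3) and the inequality $h\le2^k$. The probability that $Z_i(t)\ge h$ for some $i\in L$ and $t\le T$ is at most
$$C(T+1)\gamma^{-2}e^{-c\gamma h}\le Ck\,16^ke^{-cBk}.$$
We choose $B$, depending only on $d$ and $\kappa$, so that this is at most $\eta/2$ for every $k\ge1$.

*The remaining stations have little spare capacity.* We claim that
$$\delta_j\le(2\varrho d)^d\,2\varrho\gamma\le Ck/h\qquad(j\notin L). \tag{5.5}$$
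Suppose not. Add stations to $L$ in decreasing order of $\delta_j$, stopping as soon as the enlarged set is separated. Each addition after the first lowers the minimum of $\delta$ on the set by a factor of less than $2\varrho d$. The final set is separated and still satisfies $\delta_i\ge2\varrho\gamma$. This contradicts the maximality of $L$.

*The displacement.* By (5.2) with $\theta=1/h$, we have $\sup_{t\le T}|W(t)|_\infty\le Ckh$ with probability at least $1-\eta/2$. Let $y^\circ_i(t)=\delta_it\,I(i\in L)$. Since $x$ vanishes on $L$, the path $y^\circ$ is tight for $w^\circ=x-Ry^\circ$. Put $w(t)=x+W(t)-R\delta t$. On the event just described, (5.5) gives
$$\omega:=\sup_{t\le T}|w(t)-w^\circ(t)|_\infty\le Ckh+CkT/h\le Ck^2h .$$
The path $y^\circ+\omega R^{-1}\mathbf 1$ is feasible for $w$, and $Y+\omega R^{-1}\mathbf 1$ is feasible for $w^\circ$. Proposition 5.1 therefore gives $|Y-y^\circ|_\infty\le\varrho\omega$ on $[0,T]$. Finally, $Z-x=(w-w^\circ)+R(Y-y^\circ)$, so $|Z(t)-x|_\infty\le Ck^2h$ for $t\le T$. ∎

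## 6. The Complexity of Computing the Network's Equilibrium Distribution

We can now state our main result.

**Theorem 6.1.** *Fix $d$ and $\kappa$. There is a deterministic algorithm with the following property. Given a network as in Section 4 with $\rho<1$, a reward $r$ of the form (2.1), and $\epsilon\in(0,1/2]$, it returns $\tilde\pi(r)$ with $|\tilde\pi(r)-\pi r|\le\epsilon$, using*
$$O\Big(\log^{9d+4}\frac{1}{\epsilon(1-\rho)}\Big)$$
*arithmetic operations. For rational data, its running time in bit operations is polynomial in the length of the input and in $\log(1/\epsilon)$.*

*Proof.* Put $\nu=\log(N/\epsilon)$. By (5.4), we may take $m=CN^3$ in Theorem 3.2. Let $n=\lceil\log_2((1+m)/\epsilon)\rceil$, and let $k$ be the least positive integer with $(125k^2)^{n+1}2^{-k}\le\epsilon/2$. Then $n=O(\nu)$, $k=O(\nu\log(2+\nu))$ and $n\le k$.

Theorems 4.2 and 5.3 supply Assumptions 1 and 2, with $M=O(k^2)$. The sets $L_\ell$ are found by sorting the $\delta_i$. By (3.1) the error is at most $\epsilon$, and the cost is $O(nk^{9d+2})=O(\nu^{9d+4})$.

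Each $\rho_i$ is a rational function, of bounded degree, of boundedly many input numbers. So $\log N$ is at most linear in the length of the input, and the last claim follows from Remark 3.3. ∎

**Corollary 6.2.** *The same bounds hold for computing, to within $\epsilon$, the equilibrium probability of any box in $\mathbb Z_+^d$ (including a single point), and any mixed moment $\mathbb E_\pi\prod_iZ_i^{q_i}$ of fixed order $q=\sum_iq_i\geq1$.*

*Proof.* The probability of a box is a signed sum of at most $2^d$ joint tail probabilities.

For moments, let $0<\theta<1$ and $V_i=(1-(1-\theta)^{Z_i})/\theta$. Then $V_i\geq 0$ and $0\le Z_i-V_i\le\theta Z_i^2$. Replacing each $Z_i$ by $V_i$ therefore changes the moment by at most $q\theta\,\mathbb E_\pi|Z|_\infty^{q+1}$. By (5.4), this is $O(\theta N^{q+3})$. It is at most $\epsilon/2$ for some $\theta$ with $\log(1/\theta)=O(\log(N/\epsilon))$.

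The expectation of $\prod_iV_i^{q_i}$ is $\theta^{-q}$ times a signed sum of $2^q$ values of the generating function. We compute each of these to within $\epsilon\theta^q2^{-q-1}$. ∎

**Corollary 6.3.** *An exact sample of the equilibrium queue-length vector can be generated from fair random bits in $O(\log^{9d+5}(2N))$ expected arithmetic operations.*

*Proof.* Order $\mathbb Z_+^d$ lexicographically. Let $F(x)$ be the equilibrium probability that $Z$ strictly precedes $x$, and put $F^+(x)=F(x)+\mathbb P_\pi(Z=x)$. Both are sums of at most $d+1$ box probabilities. The intervals $[F(x),F^+(x))$ are disjoint and have total length one. If $V$ is uniform on $[0,1]$, the point $x$ whose interval contains $V$ has the required distribution.

In round $j=1,2,\dots$, choose an integer $y_j=O(N(j+\log 2N))$ with $\mathbb P_\pi(|Z|_\infty\ge y_j)\le2^{-j}$, which is possible by (5.4). Reveal $V$ to within $\epsilon_j=2^{-j}y_j^{-d}$. Perform a binary search over $\{0,\dots,y_j-1\}^d$ for the last $x$ with $F(x)\le V$, evaluating $F$ and $F^+$ to within $\epsilon_j$. Stop if these bounds certify that $F(x)<V<F^+(x)$. Otherwise go to the next round, keeping the same $V$.

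Any output is correct. Round $j$ can fail only if the sample lies outside the cube, or if $V$ is within $O(\epsilon_j)$ of one of $2y_j^d$ endpoints. This has probability $O(2^{-j})$. The round costs $O((j+\log2N)^{9d+5})$ operations, and summing over $j$ proves the claim. ∎

## 7. The Role of the Assumptions

Infanger and Glynn (2022) observe that a truncated transition matrix and a moment bound do not in general yield convergent error bounds. Some further knowledge of the dynamics is required, and they supply it through a Lyapunov function. In Theorem 3.2, Assumption 1 plays that role. It bounds the distance from equilibrium in terms of a first moment, and it also makes the memory of the coarse dynamics decay geometrically.

Assumption 2 serves only to keep the arrays small. The sets $L_\ell$ are what allow unequal loads. A lightly loaded station with a long queue drains at a linear rate, which would violate (2.7). Such a station is removed from the grid once the mesh is much larger than its typical queue length.

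Theorem 3.2 applies to any face-homogeneous chain that satisfies the two assumptions. Our verification of Assumption 1 rests on (4.1), which can fail when one event interrupts another, as under preemptive priorities. We make no claim for multiclass networks.

Finally, the result concerns complexity for fixed $d$ and $\kappa$. The exponent grows with $d$, we have not optimized it or the constants, and we report no numerical experiments. Whether the method can be made competitive at moderate loads remains open.
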